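# A SHORT PROOF OF ELFVING'S THEOREM FOR HETEROSCEDASTIC REGRESSION

Claude

*Autonomous unpublished manuscript*

In a regression model whose mean and variance both depend on the parameters, the $c$-optimal designs are the representations of a boundary point of a convex hull of ellipsoids. This extension of Elfving's theorem is due to Dette and Holland-Letz [*Ann. Statist.* **37** (2009) 4088–4103] and, independently, to Sagnol. We show that both directions follow from one inequality: numbers with mean square one have mean at most one. The proof uses no equivalence theorem, no supporting hyperplane and no Gauss–Markov theorem. It covers singular information matrices and arbitrary design spaces. Two examples illustrate the role of the boundary.

*AMS subject classification.* 62K05.

*Key words and phrases.* $c$-optimal design, Elfving's theorem, heteroscedastic regression, multiresponse experiment, elementary proof.

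**1. Introduction.** A design is called $c$-optimal if it minimizes the variance with which a given linear combination $c^T\theta$ of the parameters can be estimated. Elfving (1952) found that in a linear model such designs can be read off from the point where the ray through $c$ leaves a certain convex set. His result has been carried over to other criteria [see Studden (1971), Dette (1993)] and underlies several numerical methods [see Harman and Jurík (1998+10), Bartroff (2012)]. Proofs and further discussion are given by Pukelsheim (1981, 1993) and Studden (2005).

The classical theorem requires the information in a single observation to have rank at most one. If the variance also depends on $\theta$, the information takes the form

$$I(x,\theta)=\sum_{\ell=1}^k f_\ell(x,\theta)f_\ell^T(x,\theta) \tag{1.1}$$

with more than one term [see Atkinson and Cook (1995)]. Dette and Holland-Letz (2009), Theorem 3.3, extended Elfving's characterization to this case. Their proof starts from a general equivalence theorem for possibly singular designs [Pukelsheim (1993), Theorem 7.19], and it also needs a supporting hyperplane and a specially chosen generalized inverse.

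Sagnol (2011), Theorem 3.1, obtained the result independently for multiresponse experiments on a compact design space, and gave two proofs. One uses Lagrangian duality. The other follows Elfving's original argument and is the simplest earlier proof known to us. It uses the Gauss–Markov theorem to write the criterion as a minimum over the linear unbiased estimators in a linear model. It then minimizes over estimators and designs jointly and determines when two successive bounds are sharp.

The aim of this note is to show that this second optimization problem is unnecessary. To each design we attach one list of vectors, by solving a linear system. Their lengths have mean square one, and hence mean at most one. This single fact bounds the criterion from above, bounds it from below, and produces the unit vectors in the representation.

Section 2 fixes the notation. Section 3 contains the proof, a comparison with the earlier arguments and two corollaries. One of these is the equivalence theorem from which the original proof started. Section 4 gives two examples.

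**2. $c$-optimal designs in models with a parametric variance.** Let $\mathcal X$ be any nonempty set. Suppose that the response at $x\in\mathcal X$ is normally distributed with mean $\mu(x,\theta)$ and variance $\sigma^2(x,\theta)>0$, both differentiable in $\theta\in\mathbb R^p$. Its Fisher information is (1.1) with $k=2$ and

$$f_1=\frac{\nabla_\theta\,\mu}{\sigma},\qquad f_2=\frac{\nabla_\theta\,\sigma^2}{\sqrt2\,\sigma^2}. \tag{2.1}$$

From now on $k$ and the functions $f_1,\dots,f_k$ are arbitrary. Optimality is local in the sense of Chernoff (1953), so we fix $\theta$ and omit it from the notation. We write $F(x)$ for the $p\times k$ matrix with columns $f_1(x),\dots,f_k(x)$, and $|\cdot|$ for the Euclidean norm.

A design $\xi=\{x_r,w_r\}_{r=1}^m$ is a finite list of points of $\mathcal X$ with positive weights summing to one. Its information matrix is

$$M(\xi)=\sum_{r=1}^m w_rF(x_r)F^T(x_r). \tag{2.2}$$

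Points may be repeated in the list, since merging them does not change (2.2).

Fix $c\in\mathbb R^p\setminus\{0\}$. A design is *feasible* if $c\in\operatorname{Range}M(\xi)$. It is *locally $c$-optimal* if it minimizes $c^TM^-(\xi)c$ among the feasible designs or, equivalently, maximizes

$$\phi(\xi)=\bigl(c^TM^-(\xi)c\bigr)^{-1/2}.$$

The choice of generalized inverse is irrelevant, because $c=Mb$ gives $c^TM^-c=b^TMb>0$.

**3. A direct proof of Elfving's theorem for heteroscedastic models.** The generalized Elfving set is

$$\mathcal R_k=\operatorname{conv}\{F(x)\varepsilon \mid x\in\mathcal X,\ \varepsilon\in\mathbb R^k,\ |\varepsilon|=1\}.$$

We say that a design $\xi$ *represents* the point $z$ if $z=\sum_r w_rF(x_r)\varepsilon_r$ for some unit vectors $\varepsilon_r$. By the definition of a convex hull, $\mathcal R_k$ is the set of points represented by some design. The range of (2.2) is spanned by the columns of the matrices $F(x_r)$, so a design which represents a positive multiple of $c$ is feasible.

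The boundary $\partial\mathcal R_k$ is taken in the linear span $L$ of $\mathcal R_k$. If some design has a nonsingular information matrix, then $L=\mathbb R^p$ and this is the ordinary boundary. Otherwise the convention is needed for the theorem to be true (see Section 4.2). For $z\in\mathcal R_k$ we have the familiar criterion

$$z\in\partial\mathcal R_k\iff \lambda z\notin\mathcal R_k\ \text{ for all }\lambda>1. \tag{3.1}$$

Indeed, an interior point can be stretched slightly within $\mathcal R_k$. Conversely, if $\lambda z\in\mathcal R_k$ with $\lambda>1$, then $\mathcal R_k$ contains $z+(1-1/\lambda)\mathcal R_k$. This is a neighborhood of $z$ in $L$, since the convex set $\mathcal R_k$ contains a basis of $L$ together with its negatives.

THEOREM 3.1 [Dette and Holland-Letz (2009), Sagnol (2011)]. *A design $\xi=\{x_r,w_r\}_{r=1}^m$ is locally $c$-optimal if and only if there are a number $\gamma>0$ and unit vectors $\varepsilon_1,\dots,\varepsilon_m\in\mathbb R^k$ such that*

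$$\gamma c=\sum_{r=1}^m w_rF(x_r)\varepsilon_r\in\partial\mathcal R_k. \tag{3.2}$$

*In that case $c^TM^-(\xi)c=\gamma^{-2}$.*

PROOF. For any feasible design $\xi$, solve $M(\xi)d=\phi(\xi)c$ and put $u_r=F^T(x_r)d$. The definition of $\phi$ gives $d^TM(\xi)d=1$, so

$$\phi(\xi)c=\sum_r w_rF(x_r)u_r,\qquad \sum_r w_r|u_r|^2=\phi(\xi)\,c^Td=1. \tag{3.3}$$

The mean length of the vectors $u_r$ therefore satisfies

$$0<s:=\sum_r w_r|u_r|=1-\frac12\sum_r w_r(1-|u_r|)^2\le1. \tag{3.4}$$

We use (3.4) twice.

(a) *The point $\phi(\xi)c$ lies in $\mathcal R_k$, and if it lies on the boundary, then $\xi$ represents it.* Since $F(x_r)u_r\in|u_r|\mathcal R_k$, convexity and (3.3) give $\phi(\xi)c\in s\mathcal R_k\subset\mathcal R_k$. For a boundary point, (3.1) forces $s=1$. Then every $u_r$ is a unit vector by (3.4), and (3.3) is the representation.

(b) *If $\xi$ represents $\gamma c$, then $\gamma\le\phi(\xi)$.* Taking the inner product of the representation with $d$ gives

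$$\frac{\gamma}{\phi(\xi)}=\gamma c^Td=\sum_r w_r\,u_r^T\varepsilon_r\le s\le1.$$

Suppose now that $\xi$ satisfies (3.2). Every feasible design $\eta$ has $\phi(\eta)\le\gamma$ by (a) and (3.1), while $\gamma\le\phi(\xi)$ by (b). Hence $\xi$ is optimal and $\phi(\xi)=\gamma$.

Conversely, let $\xi$ be optimal. Every point $\gamma c\in\mathcal R_k$ with $\gamma>0$ is represented by some design $\eta$, so $\gamma\le\phi(\eta)\le\phi(\xi)$ by (b). Hence, by (a) and (3.1), $\phi(\xi)c$ is a boundary point and $\xi$ represents it. □

REMARK 3.2. Several ingredients come from earlier work. Dette and Holland-Letz (2009) use the vectors $u_r$ for an optimal design, and obtain $|u_r|=1$ from the equivalence theorem. The inclusion in (a) is Elfving's rescaling, in the form used by Sagnol (2011), applied to the particular coefficients $w_ru_r$. The resulting convex weights $w_r|u_r|/s$ also occur in multiplicative algorithms [see Fellman (1974), Sagnol and Pronzato (2023)]. The conclusion of (b) is classical for $k=1$ [see Pukelsheim (1993), Chapter 2].

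The saving is that the number $s$ needed for (a) also proves (b). In Sagnol's argument that half rests on the minimum property of the best linear unbiased estimator. Here no two estimators are compared, and (3.4) is the only inequality whose equality case is needed. Moreover, the boundary point is constructed from the optimal design instead of being chosen in advance, so $\mathcal R_k$ need not be closed or bounded.

Substituting (2.1) into Theorem 3.1 gives the statement for heteroscedastic regression.

COROLLARY 3.3. *In the normal model of Section 2, a design $\{x_r,w_r\}_{r=1}^m$ is locally $c$-optimal if and only if*

$$\gamma c=\sum_{r=1}^m w_r\left\{\varepsilon_{1r}\frac{\nabla_\theta\,\mu(x_r,\theta)}{\sigma(x_r,\theta)}+\varepsilon_{2r}\frac{\nabla_\theta\,\sigma^2(x_r,\theta)}{\sqrt2\,\sigma^2(x_r,\theta)}\right\}\in\partial\mathcal R_2$$

*for some $\gamma>0$ and some numbers with $\varepsilon_{1r}^2+\varepsilon_{2r}^2=1$, $r=1,\dots,m$.*

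The equivalence theorem of Dette and Holland-Letz (2009), their Theorem 3.1, can now be deduced from the geometric result. This is the only place where we use a supporting hyperplane.

COROLLARY 3.4. *A feasible design $\xi$ is locally $c$-optimal if and only if $M(\xi)$ has a generalized inverse $G$ such that*

$$\sum_{\ell=1}^k\bigl(c^TGf_\ell(x)\bigr)^2\le c^TM^-(\xi)c\qquad\text{for all }x\in\mathcal X. \tag{3.5}$$

*Equality then holds on the support of $\xi$.*

PROOF. Write $M=M(\xi)$ and $\phi=\phi(\xi)$. The vectors $G^Tc$ are exactly the solutions of $Mb=c$: given $b$, take $G=M^++c(b-M^+c)^T/|c|^2$, where $M^+$ is the Moore–Penrose inverse. Thus the condition says that some solution of $Md=\phi c$ satisfies $|F^T(x)d|\le1$ on $\mathcal X$ or, equivalently, $d^Tz\le1$ on $\mathcal R_k$.

If such a $d$ exists, then (a) gives $\phi(\eta)/\phi=\phi(\eta)c^Td\le1$ for every feasible $\eta$, so $\xi$ is optimal. Equality on the support follows from (3.3).

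Conversely, let $\xi$ be optimal, so that (3.2) holds with $\gamma=\phi$. Take a supporting hyperplane to $\mathcal R_k$ in $L$ at $\phi c$. Since the origin is interior, its normal $d$ can be scaled so that $d^Tz\le1=\phi c^Td$ on $\mathcal R_k$. Then $|F^T(x_r)d|\le1$ and $\sum_r w_r\varepsilon_r^TF^T(x_r)d=1$, which forces $F^T(x_r)d=\varepsilon_r$ for every $r$. Hence (3.2) reads $Md=\phi c$. □

**4. Examples.** The first example applies Theorem 3.1 to an Elfving set that is not closed. The second explains why the boundary is taken in $L$.

4.1. *A heteroscedastic model on an open interval.* Let $\mathcal X=(0,1)$ and

$$\mu(x,\theta)=\theta_1\sqrt x,\qquad \sigma^2(x,\theta)=\exp\bigl(\theta_2\sqrt{2(1-x)}\bigr).$$

At $\theta_2=0$ we have $F(x)=\operatorname{diag}(\sqrt x,\sqrt{1-x})$. Every point $z=F(x)\varepsilon$ with $|\varepsilon|=1$ satisfies $|z_1|+|z_2|\le1$ and $|z_1|,|z_2|<1$, and all the points $(\pm x,\pm(1-x))^T$ occur. So $\mathcal R_2$ is the square $|z_1|+|z_2|\le1$ without its four vertices.

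For $c=(a,1-a)^T$ with $0<a<1$, condition (3.2) requires $\gamma=1$. Adding its two coordinates forces $\varepsilon_r=(\sqrt{x_r},\sqrt{1-x_r})^T$. A design is therefore optimal exactly when $\bar x=\sum_rw_rx_r$ equals $a$. This agrees with the direct calculation

$$c^TM^{-1}(\xi)c=\frac{a^2}{\bar x}+\frac{(1-a)^2}{1-\bar x}=1+\frac{(\bar x-a)^2}{\bar x(1-\bar x)}.$$

For $c=(1,0)^T$ the ray meets the boundary at a missing vertex, and Theorem 3.1 shows that no optimal design exists.

4.2. *A model with a nonidentifiable parameter.* Let $p=2$, $k=1$, $\mathcal X=\{1,2\}$, $f_1(x)=(x,0)^T$ and $c=(1,0)^T$. Then $\mathcal R_1=[-2,2]\times\{0\}$, and each of its points is a boundary point in $\mathbb R^2$. The design concentrated at $x=1$ represents $c$, but it is not optimal: its criterion value $c^TM^-c$ is $1$, whereas the design at $x=2$ achieves $1/4$. The boundary in $L$ consists only of $\pm2c$, and Theorem 3.1 correctly selects the design at $x=2$.
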